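# Self-adjointness and $L^p$-uniqueness of degenerate elliptic operators with rough boundaries

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $H=-\operatorname{div}(A\nabla)$ on $C_c^\infty(\Omega)$, with $A$ comparable to $\operatorname{dist}(\cdot,\partial\Omega)^\delta I$ and $0\le\delta<2$. On a John domain, and for $1<p<\infty$, we prove that $H$ is $L^p$-unique if and only if the Bessel capacity $\operatorname{Cap}_{2-\delta,p}(\partial\Omega)$ vanishes. Sufficiency holds on every open set. This establishes the threshold proposed by Robinson, including its endpoint. The same method shows that a metric boundary of codimension four never obstructs essential self-adjointness of a Laplacian. We also prove the Boscain–Laurent conjecture for all complete almost-Riemannian surfaces, and disprove it in dimensions at least seven.

## 1. Results

Let $M$ be a smooth manifold without boundary. Give it a locally Lipschitz Riemannian metric and a measure $m$ with positive locally Lipschitz density. Write $\Gamma(v,w)=\langle\nabla v,\nabla w\rangle$ and $\Gamma(v)=\Gamma(v,v)$, and let $H=-\operatorname{div}_m\nabla$ on $C_c^\infty(M)$. Throughout, $1<p<\infty$ and $q=p/(p-1)$.

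The operator $H$ is *$L^p$-unique* if exactly one extension of $-H$ generates a $C_0$-semigroup on $L^p(m)$. Equivalently, the closure of $-H$ generates a contraction semigroup. This holds exactly when $(1+H)C_c^\infty(M)$ is dense in $L^p$ [E, Chapter 1]. For $p=2$ it means essential self-adjointness.

### 1.1. Degenerate operators on domains

Let $\Omega\subsetneq\mathbb R^n$ be open and put $d_\Omega=\operatorname{dist}(\cdot,\partial\Omega)$. Let $A$ be a real, symmetric, positive definite matrix function, locally Lipschitz in $\Omega$. Here $m$ is Lebesgue measure, $\Gamma(v)=A\nabla v\cdot\nabla v$, and $H=-\operatorname{div}(A\nabla)$.

Robinson and Sikora [RS] characterized $L^1$-uniqueness by a capacity of the boundary, under a growth condition. For $A\asymp d_\Omega^\delta I$ on a uniform domain with Ahlfors regular boundary of dimension $d_H$, the condition becomes $\delta\ge2-(n-d_H)$ [LR]. Robinson [R1, Introduction] proposed

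$$\delta\ge 2-\frac{n-d_H}{p}\tag{1}$$

as the condition for $L^p$-uniqueness, although he expected finer geometry of the boundary to matter too.

For $p=2$ the best previous results are these.

- The condition $\delta\ge2$ suffices on arbitrary domains [RS, R2].
- On $C^2$ domains, $\delta>3/2$ is sufficient and $\delta\ge3/2$ is necessary, under asymptotic and derivative conditions on $A$ [R1]. See [NN2] for refined anisotropic criteria, and [R1, R3] for $C^{1,1}$ domains, convex domains and complements of convex sets.
- On rough domains, [R2] gives a sufficient condition in terms of a Hardy constant. Its threshold can be arbitrarily close to $2$.

Let $G_\alpha$ be the Bessel kernel and

$$\operatorname{Cap}_{\alpha,p}(K)=\inf\{\|g\|_p^p: g\ge0,\ G_\alpha*g\ge1\text{ on }K\}.$$

Say that $\Omega$ *has twisted cones* if the following holds for every compact $K\subset\partial\Omega$. There are $c,\ell\in(0,1]$ such that each $x\in\Omega$ with $\operatorname{dist}(x,K)<\ell$ is the initial point of a 1-Lipschitz curve $\gamma:[0,\ell]\to\Omega$ with $d_\Omega(\gamma(t))\ge ct$. Lipschitz, uniform and John domains have this property.

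**Theorem A.** *Let $0\le\delta<2$. Suppose that on each bounded subset of $\Omega$ we have $A\le C d_\Omega^\delta I$ for some $C$. Assume also the growth condition*

$$\int_0^\infty a(t)^{-1/2}dt=\infty,\qquad a(t)=1+\sup\{\|A(x)\|:x\in\Omega,\ |x|\le t\},$$

*where an empty supremum is zero.*

*(a) If $\operatorname{Cap}_{2-\delta,p}(\partial\Omega)=0$, then $H$ is $L^p$-unique.*

*(b) The converse holds if $\Omega$ has twisted cones and $A\asymp d_\Omega^\delta I$ on bounded subsets of $\Omega$.*

Part (a) requires no regularity of $\Omega$ and no quantitative lower bound on $A$. Neither part restricts the derivatives of $A$ near the boundary.

**Corollary.** *Under the hypotheses of (b), suppose $\partial\Omega$ is Ahlfors regular of dimension $d_H$. Then $H$ is $L^p$-unique if and only if (1) holds. In particular, on a Lipschitz domain, $H$ is essentially self-adjoint if and only if $\delta\ge3/2$.*

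Indeed, such a boundary has zero $\operatorname{Cap}_{\alpha,p}$ exactly when $\alpha p\le n-d_H$ [AH, §5.1].

For $A=I$, the criterion is the classical removability theorem of Maz'ya and Adams–Polking; see [AH]. Serrin [S] treated rough uniformly elliptic coefficients, with a loss in the exponent.

### 1.2. Incomplete manifolds

Let $X$ be a metric space whose closed balls are compact and which contains $M$ as a dense open subset. Assume that on $M$ its distance is at most the Riemannian distance. The main example is the completion of $M$, when its closed balls are compact. Put $\Sigma=X\setminus M$ and $m(\Sigma)=0$.

**Theorem B.** *Suppose $\Sigma$ is a countable union of sets $K$, each satisfying one of the following conditions.*

*(H) There is $C_K$ such that, for every $\varepsilon>0$, $K$ is covered by countably many open balls $B(x_i,r_i)$ with $x_i\in\Sigma$, $r_i<\varepsilon$ and*

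$$\sum_i r_i^{-2p}\,m(B(x_i,2r_i))\le C_K.$$

*(V) $K$ is compact, and $V(r)=m\{\operatorname{dist}(\cdot,K)<r\}$ satisfies*

$$\int_0^1\Big(\frac{r^{2p}}{V(r)}\Big)^{1/(p-1)}\frac{dr}{r}=\infty.$$

*Then $H$ is $L^p$-unique.*

Thus $H$ is essentially self-adjoint whenever the boundary has $\sigma$-finite Hausdorff measure of codimension four. No curvature, doubling or Poincaré hypothesis is needed.

Previous results at the critical codimension concern sets removed from a complete manifold, or from an ambient space with heat kernel gradient estimates [HMS, PVV, BLV]. For general incomplete manifolds, [PVV] assumes that the ends are parabolic for exponents strictly larger than $2p$.

For $p=2$, condition (V) reads $\int_0 r^3V(r)^{-1}dr=\infty$. To see that it is sharp, take $M=(0,\infty)$ with $dm=r^3(\log\frac1r)^b\,dr$ near zero. Then (V) holds exactly for $b\le1$. For $b>1$, all solutions of $Hu=0$ are square integrable near zero, so $H$ is not essentially self-adjoint by Weyl's criterion.

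### 1.3. Boundaries of infinite volume

An *almost-Riemannian structure* on a connected $n$-manifold $S$ is a rank $n$ Euclidean bundle with a smooth morphism to $TS$, such that the images of its sections are bracket generating. A local orthonormal frame gives vector fields $X_1,\dots,X_n$. Let $Z$ be the set where they are dependent.

On $M=S\setminus Z$ these fields are orthonormal for a Riemannian metric, whose volume density blows up at $Z$. Let $H$ be the nonnegative Laplace–Beltrami operator on $C_c^\infty(M)$. The structure is *complete* if its Carnot–Carathéodory distance on $S$ is complete.

Boscain and Laurent [BL] proved essential self-adjointness for step two structures on compact orientable surfaces. They conjectured it in general when $Z$ is a hypersurface. Prandi, Rizzi and Seri [PRS] proved it for "regular" structures with compact $Z$. Regularity means that $Z$ is a hypersurface transverse to the distribution and that $\det(X_1,\dots,X_n)$ is locally, up to sign, a power of a defining function. They left the remaining cases open, even on surfaces. These cases include the tangency points of generic structures; see also [B].

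**Theorem C.** *(a) For every complete almost-Riemannian surface, $H$ is essentially self-adjoint.*

*(b) For every $n\ge7$, the $n$-torus carries an almost-Riemannian structure such that $Z$ is a smooth hypersurface transverse to the distribution, but $H$ is not essentially self-adjoint.*

Part (a) makes no assumption on $Z$. We do not decide the conjecture in dimensions three to six.

## 2. A covering inequality

The classical removability proof uses second derivatives of a partition of unity. With rough coefficients these cannot be controlled. Lemma 1 replaces that step. For a single cutoff it amounts to a Caccioppoli estimate of the kind used in [S, PVV]. The new feature is that arbitrarily many cutoffs can be combined without loss, each with its own level $T_i$.

We treat Theorems A and B together. For Theorem A, put $M=\Omega$, $X=\overline\Omega$, $\Sigma=\partial\Omega$ and $\beta(x)=\int_0^{|x|}a(t)^{-1/2}dt$. For Theorem B, let $\beta$ be the distance to a fixed point. In both cases $\Gamma(\beta)\le1$, and $\beta$ has compact sublevel sets in $X$.

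**Assume in Sections 2 and 3 that $H$ is not $L^p$-unique.** By Hahn–Banach there is a nonzero real $u\in L^q$ with $(1+H)u=0$ in distributions. Interior regularity for locally Lipschitz coefficients gives $u\in C^1(M)$; see [BKR, §2] and [GT, Chapter 8]. Hence

$$\int u\varphi\,dm=-\int\Gamma(u,\varphi)\,dm\tag{2}$$

for all compactly supported Lipschitz $\varphi$. After multiplying $u$ by a constant, fix a compact set $F\subset\{u>2\}$ with $m(F)>0$. Put $E=\{u>1\}$.

A *cutoff* is a continuous function $\chi:X\to[0,1]$ that is locally Lipschitz on $M$ and equals $1$ on $F$. A family of cutoffs *covers* $K$ if every point of $K$ has a neighbourhood on which some member vanishes.

**Lemma 1.** *Let $1<s\le q$. There are $c_0>0$ and a nonempty compact set $K_0\subset\Sigma$ such that*

$$\int_E\sup_i\Big[\Gamma(\chi_i)\big(T_i+T_i^{1-s}u^s\big)\Big]dm\ge c_0\tag{3}$$

*for every countable family of cutoffs $\chi_i$ covering $K_0$ and all numbers $T_i>0$.*

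We call the left side of (3) the *cost* of the family.

*Proof.* First take a finite family whose minimum has compact support in $M$. Define

$$\theta_i(t)=\tfrac12(1+t/T_i)^{1-s},\qquad 
\varphi=\Big(\min\Big\{\frac{u-1}{2},\ \min_i\big(\chi_i-\theta_i(u)\big)\Big\}\Big)_+$$

on $\{u>0\}$, and set $\varphi=0$ elsewhere. Then $\varphi$ is Lipschitz, has compact support, and vanishes outside $E$. Also $\varphi\ge\frac12$ on $F$.

Almost everywhere, $\nabla\varphi$ is zero or is the gradient of one of the functions in the minimum. We have $-\Gamma(u,(u-1)/2)\le0$. Since $\theta_i'<0$, we also have

$$\begin{aligned}
-\Gamma\big(u,\chi_i-\theta_i(u)\big)&=-\Gamma(u,\chi_i)-|\theta_i'(u)|\,\Gamma(u)\\
&\le\frac{\Gamma(\chi_i)}{4|\theta_i'(u)|}\le C_s\,\Gamma(\chi_i)\big(T_i+T_i^{1-s}u^s\big).
\end{aligned}$$

By (2), the cost is at least $m(F)/C_s$. Call this number $2c_0$.

Now put $\chi_0=\min\{1,(2-\beta/N)_+\}$ and $T_0=1$. The cost of this pair is at most $2N^{-2}\|u\|_q^q$. Fix $N$ so large that this is at most $c_0$ and $\chi_0=1$ on $F$. Let $K_0=\Sigma\cap\{\beta\le2N\}$. This set is nonempty, since otherwise the first step would apply to $\chi_0$ alone.

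Any family covering $K_0$ has a finite subfamily covering $K_0$. After we add $\chi_0$, its minimum has compact support in $M$. The first step gives (3). ∎

## 3. Sufficiency

### Proof of Theorem B

Take $s=q$. Cost is countably subadditive. It therefore suffices to cover each set satisfying (H) or (V) at arbitrarily small cost, since this contradicts Lemma 1.

*Condition (H).* Fix $\tau>0$, and take the balls in (H) with $\varepsilon$ small. Put

$$\chi_i=\min\{1,(\operatorname{dist}(\cdot,x_i)/r_i-1)_+\},\qquad T_i=(\tau r_i^{-2})^{p-1}.$$

Then $\Gamma(\chi_i)\le r_i^{-2}1_{B(x_i,2r_i)}$ and $r_i^{-2}T_i^{1-q}=\tau^{-1}$. So the cost is at most

$$\tau^{p-1}C_K+\tau^{-1}\int_{\{\operatorname{dist}(\cdot,\Sigma)<2\varepsilon\}}|u|^q\,dm.$$

Let $\varepsilon\to0$ and then $\tau\to0$.

*Condition (V).* Let $\rho=\operatorname{dist}(\cdot,K)$. For small $r$ put

$$\chi_r=\min\{1,(2\rho/r-1)_+\},\qquad J(r)=\int_{\{r/2<\rho<r\}}|u|^q\,dm.$$

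The infimum over $T$ of the cost of $\chi_r$ is at most $Cr^{-2}V(r)^{1/p}J(r)^{1/q}$. If this stayed bounded away from zero as $r\to0$, we would have

$$J(r)\ge c\,\big(r^{2p}/V(r)\big)^{1/(p-1)}$$

for small $r$. This contradicts (V), because $\int_0^\infty J(r)\,dr/r=(\log2)\|u\|_q^q$. ∎

### Proof of Theorem A(a)

Put $\alpha=2-\delta$ and fix $1<s<q$. We show that $\operatorname{Cap}_{\alpha,p}(K_0)>0$. If $\alpha p>n$, every nonempty set has positive capacity. We may therefore assume $\alpha<n$.

Extend $U=u1_E$ by zero to $\mathbb R^n$. For a half-open dyadic cube $Q$ of side $l(Q)$, define

$$T_Q=\Big(\frac1{|3Q|}\int_{3Q}U^s\Big)^{1/s},\qquad h(Q)=l(Q)^{n-\alpha}T_Q.$$

Consider the cubes that meet $K_0$ and have side at most $l_0$. Here the dyadic number $l_0$ is so small that their triples miss $F$. Choose a cutoff $\chi_Q$ that vanishes on $2Q$, equals $1$ outside $3Q$, and has Euclidean gradient at most $C/l(Q)$.

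On $3Q\cap\Omega$ we have $d_\Omega\le Cl(Q)$, and hence $\Gamma(\chi_Q)\le Cl(Q)^{-\alpha}$. The cost of $(\chi_Q,T_Q)$ is thus at most $Ch(Q)$. If $T_Q=0$, any positive level gives cost zero. By Lemma 1, every finite cover of $K_0$ by these cubes satisfies

$$\sum_Qh(Q)\ge c_1>0.\tag{4}$$

We now apply Frostman's construction to $h$. For each cube $Q$ of side $2^{-j}$ meeting $K_0$, place mass $h(Q)$ at a point of $Q\cap K_0$. Pass through the coarser generations, up to side $l_0$. Whenever the mass of a cube $Q$ exceeds $h(Q)$, scale the measure on $Q$ down to mass $h(Q)$.

The resulting measure $\mu_j$ satisfies $\mu_j(Q)\le h(Q)$ in all these generations. Each point of $K_0$ lies in a cube where equality holds. The maximal such cubes are disjoint, so (4) gives $\mu_j(K_0)\ge c_1$. The top generation bounds the total masses from above. A subsequence therefore converges weakly to a nonzero finite measure $\mu$ on $K_0$.

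An open ball $B(x,r)$ with $r\le l_0$ meets boundedly many dyadic cubes of side in $(r/2,r]$. Their triples lie in $B(x,Cr)$. Hence

$$\sup_{0<r\le l_0}r^{\alpha-n}\mu(B(x,r))\le C\big(\mathcal M(U^s)(x)\big)^{1/s},\tag{5}$$

where $\mathcal M$ is the Hardy–Littlewood maximal operator. The right side belongs to $L^q$, since $s<q$.

The Muckenhoupt–Wheeden inequality [AH, Theorem 3.6.2] bounds $\|G_\alpha*\mu\|_q$ by a constant times the $L^q$ norm of the left side of (5). Thus $G_\alpha*\mu\in L^q$. If $g\ge0$ and $G_\alpha*g\ge1$ on $K_0$, then

$$0<\mu(K_0)\le\int g\,(G_\alpha*\mu)\,dx\le\|g\|_p\|G_\alpha*\mu\|_q.$$

Therefore $\operatorname{Cap}_{\alpha,p}(K_0)>0$. ∎

## 4. Necessity: proof of Theorem A(b)

Again put $\alpha=2-\delta$. Fix a compact set $K\subset\partial\Omega$, with twisted cone constants $c,\ell$. Put

$$R=c\ell/4,\qquad D=\{x\in\Omega:\operatorname{dist}(x,K)<R\}.$$

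Choose $\kappa>1$ with $n(1-1/\kappa)<\alpha$. Then choose $1<s<\min\{p,2\}$ with $s\le\kappa(2-s)$. Constants in this section depend only on these data and on $A$.

**Lemma 2.** *Let $y\in K$ and $r\le R$. If $w$ is locally Lipschitz on $\Omega$ and vanishes outside $B(y,r)$, then*

$$\Big(r^{-n}\int_\Omega|w|^{2\kappa}\Big)^{1/\kappa}\le Cr^{\alpha-n}\int_\Omega\Gamma(w).$$

*Proof.* Extend $g=\Gamma(w)^{1/2}$ by zero. For $x\in\Omega\cap B(y,r)$, take its curve $\gamma$ and let $\bar w(t)$ be the mean of $w$ on $B(\gamma(t),ct/2)$. This ball lies in $\Omega\cap B(x,2t)$, and $d_\Omega\ge ct/2$ on it. Hence $\bar w(0+)=w(x)$, $\bar w(4r/c)=0$, and

$$|\bar w'(t)|\le Ct^{-n-\delta/2}\,(1_{B(0,2t)}*g)(x).$$

Minkowski's and Young's inequalities give

$$\|w\|_{2\kappa}\le C\|g\|_2\int_0^{4r/c}t^{-\delta/2-n(1-1/\kappa)/2}dt=Cr^{(\alpha-n+n/\kappa)/2}\|g\|_2.\qquad∎$$

The next proof adapts the iteration of Kilpeläinen and Malý [KM].

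**Lemma 3.** *Let $\lambda>0$, let $v=1-\varphi$ with $\varphi\in C_c^\infty(\Omega)$ real, and put $f=|(\lambda+H)v|\,1_D$. Then*

$$1\le C\|v\|_{L^p(D)}+C\,(G_\alpha*f)(y)\qquad(y\in K),$$

*with $C$ independent of $\lambda$ and $\varphi$.*

*Proof.* Suppose $\xi\ge0$ is Lipschitz and vanishes outside $D\cap\{v>0\}$. Since $\nabla v$ has compact support in $\Omega$,

$$\int\Gamma(v,\xi)=\int\xi\,Hv\le\int\xi f.\tag{6}$$

Put $r_j=2^{-j}R$, $B_j=\Omega\cap B(y,r_j)$ and $I_j=r_j^{\alpha-n}\int_{B_j}f$. For a small $\varepsilon>0$, to be fixed below, define

$$a_0=0,\qquad b_j=\varepsilon^{-1}\Big(r_j^{-n}\int_{B_j}(v-a_j)_+^s\Big)^{1/s},\qquad a_{j+1}=a_j+b_j.$$

We claim that

$$b_{j+1}\le\tfrac12\big(b_j+\varepsilon^{-s}I_j\big).\tag{7}$$

This is clear if $b_j=0$. Otherwise write

$$r=r_j,\quad L=b_j+\varepsilon^{-s}I_j,\quad w=(v-a_{j+1})_+/L,\quad P=B_j\cap\{w>0\}.$$

The definition of $b_j$ and Chebyshev's inequality give

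$$|P|\le\varepsilon^sr^n,\qquad\int_P(1+w)^s\le C\varepsilon^sr^n.\tag{8}$$

Take a Lipschitz function $0\le\eta\le1$ that equals $1$ on $B(y,r/2)$, vanishes outside $B(y,r)$, and has $\Gamma(\eta)\le Cr^{-\alpha}$. Insert $\xi=\eta^2(1-(1+w)^{1-s})$ in (6) and divide by $L$:

$$(s-1)\int\eta^2(1+w)^{-s}\Gamma(w)\le2\int_P\eta\,|\Gamma(w,\eta)|+\varepsilon^sr^{n-\alpha}.$$

By Young's inequality and (8), the left side is at most $C\varepsilon^sr^{n-\alpha}$.

Set $W=(1+w)^{1-s/2}-1$. Since $W^2\le(1+w)^s1_P$ on $B_j$, we obtain $\int\Gamma(\eta W)\le C\varepsilon^sr^{n-\alpha}$. Lemma 2 now gives

$$r^{-n}\int_{B_{j+1}}W^{2\kappa}\le C\varepsilon^{s\kappa}.$$

Since $s\le\kappa(2-s)$, we have $w^s\le\tau+C_\tau W^{2\kappa}$ for every $\tau>0$. Integrating over $P\cap B_{j+1}$ yields

$$r_{j+1}^{-n}\int_{B_{j+1}}w^s\le2^n\tau\varepsilon^s+C_\tau'\varepsilon^{s\kappa}.$$

Choose $\tau$, and then $\varepsilon$, so that the right side is at most $(\varepsilon/2)^s$. This proves (7).

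The function $f$ is bounded, so $\sum I_j<\infty$. Summing (7) gives

$$\lim_ja_j=\sum_jb_j\le2b_0+\varepsilon^{-s}\sum_jI_j\le C\|v\|_{L^p(D)}+C(G_\alpha*f)(y).$$

Here we used $\sum_jr_j^{\alpha-n}1_{B(0,r_j)}\le CG_\alpha$.

Finally, $v=1$ on $B_j$ for large $j$, and the twisted cones give $|B_j|\ge c'r_j^n$. Hence $b_j\to0$ forces $\lim a_j\ge1$. ∎

Now assume that $H$ is $L^p$-unique, and let $\overline H$ be its closure. Then $\psi_\lambda=\lambda(\lambda+\overline H)^{-1}1_D$ tends to $1_D$ in $L^p$ as $\lambda\to\infty$. Fix $\lambda$ with $C\|1-\psi_\lambda\|_{L^p(D)}<\frac12$, where $C$ is the constant of Lemma 3.

Choose real $\varphi_k\in C_c^\infty(\Omega)$ converging to $\psi_\lambda$ in graph norm. Then

$$f_k=|(\lambda+H)(1-\varphi_k)|\,1_D\to0\quad\text{in }L^p.$$

For large $k$, Lemma 3 gives $G_\alpha*(2Cf_k)\ge1$ on $K$. Thus $\operatorname{Cap}_{\alpha,p}(K)=0$. Countable subadditivity of capacity completes the proof. ∎

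## 5. Almost-Riemannian surfaces: proof of Theorem C(a)

Let $\mathcal V=H_0^1(M)$. Call a function a *multiplier* if it is bounded and locally Lipschitz on $M$ with bounded Riemannian gradient. Multipliers preserve $\mathcal V$. Integrals are with respect to $m$ unless indicated otherwise.

Let $u\in L^2(M)$ be a real solution of $(1+H)u=0$. We must show that $u=0$.

Call $z\in S$ *good* if $\eta u\in\mathcal V$ for some $\eta\in C_c^\infty(S)$ equal to $1$ near $z$. The remaining points form a closed set $\mathcal B\subset Z$.

Suppose a multiplier $\omega$ vanishes outside a compact set of good points. A partition of unity shows that $\omega u\in\mathcal V$ and that $\nabla u$ is square integrable near this set. Testing the equation with $\omega^2u$ gives

$$\int\big(\Gamma(\omega u)+\omega^2u^2\big)=\int u^2\,\Gamma(\omega).\tag{9}$$

By completeness, there are compactly supported multipliers $\omega_j\uparrow1$ on $S$ with $\Gamma(\omega_j)\le j^{-2}$. If $\mathcal B$ is empty, (9) therefore gives $u=0$. We assume that $\mathcal B\ne\emptyset$ and derive a contradiction.

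### 5.1. Choice of a point

At a point of $\mathcal B$, the fields $X_1,X_2$ are dependent. They do not both vanish, by bracket generation. After a constant rotation of the frame, $X_2$ vanishes there. So there is a chart in which

$$X_1=\partial_x,\qquad X_2=a\partial_x+f\partial_y,\qquad |a|<\tfrac1{100},\qquad dm=\frac{dx\,dy}{|f|}.$$

At each point, $f$ has finite order of vanishing in $x$. Indeed, the fields whose $y$-component vanishes to infinite order in $x$ at a given point form a Lie algebra, which does not span the tangent space there.

Let $k\ge1$ be the least order attained on $\mathcal B$ in this chart. Choose a point of $\mathcal B$ of order $k$, **with $f_y\ne0$ if such a point exists**, and make it the origin.

Near the origin, $\{\partial_x^{k-1}f=0\}$ is a graph $x=x_0(y)$. Replace $x$ by $x-x_0(y)$, and rescale $y$ so that

$$f(x,0)=(k+1)x^k+O(x^{k+1}).$$

The form of the frame and the bound on $a$ persist near the origin. The condition $f_y\neq0$ is unchanged at points where $f_x=0$.

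Nearby points have order at most $k$. By minimality, all nearby points of $\mathcal B$ have order exactly $k$, and so lie on $\{x=0\}$.

### 5.2. Removal by a Hardy inequality

The next lemma is a local form of the Agmon argument of [NN1, PRS]. It is important that $\rho$ need not be the distance to $Z$.

**Lemma 4.** *Let $U$ be a small open square centred at the origin. Let $\rho\ge0$ be continuous on $U$ and locally Lipschitz on $U\cap M$, with*

$$\mathcal B\cap U\subset\{\rho=0\}\subset Z\cap\{x=0\},\qquad\Gamma(\rho)\le C,\qquad|f|\le C\rho.$$

*Suppose that for some constant $\Lambda$,*

$$\int v^2\,\frac{\Gamma(\rho)}{\rho^2}\le\int\Gamma(v)+\Lambda\int v^2\qquad(v\in C_c^\infty(U\cap M)).\tag{10}$$

*Then the origin is good.*

*Proof.* Take $\eta=\eta_1(x)\eta_2(y)\in C_c^\infty(U)$, with both factors equal to $1$ near zero. Near $\{x=0\}$ we have $\Gamma(\eta)\le Cf^2$. On the rest of its support, $\rho$ is bounded below. Thus $\Gamma(\eta)\le C\rho^2$.

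Put $W=\Gamma(\rho)/\rho^2$ and $\omega_r=\eta\min\{\rho/r,1\}$. The product rule gives

$$\Gamma(\omega_r)\le\omega_r^2W1_{\{\rho<r\}}+C,$$

with $C$ independent of $r$. Apply (9) to $\eta\min\{(\rho-\varepsilon)_+/r,1\}$ and let $\varepsilon\to0$. Weak compactness and dominated convergence show that $\omega_ru\in\mathcal V$ and

$$\int\Gamma(\omega_ru)\le\int_{\{\rho<r\}}\omega_r^2u^2W+C.\tag{11}$$

The right side is finite, since $\omega_r^2W\le Cr^{-2}$.

By approximation and Fatou's lemma, (10) applies to $\omega_ru$. Combine it with (11) and cancel the integral over $\{\rho<r\}$. This leaves $\int_{\{\rho\ge r\}}\eta^2u^2W\le C$ uniformly in $r$. Hence $\eta^2u^2W$ is integrable.

Now (11) shows that $\omega_ru$ is bounded in $\mathcal V$. Its $L^2$ limit $\eta u$, as $r\to0$, belongs to $\mathcal V$. ∎

It remains to construct $\rho$, because Lemma 4 then contradicts $0\in\mathcal B$.

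### 5.3. The case $k=1$

Take $\rho=|f|$. Locally $Z=\{x=0\}$, and $\Gamma(\rho)$ is bounded above and below by positive constants. Since $dm=dx\,dy/\rho$, we have

$$H\rho=\Gamma(\rho)/\rho+O(1),\qquad H(\rho^2)=O(\rho).$$

For $\psi=\rho-N\rho^2$ it follows that

$$H\psi-\psi\,\Gamma(\rho)/\rho^2=N\Gamma(\rho)+O(1)+O(N\rho).$$

Choose $N$ large and then $U$ small. The right side is then nonnegative, and $\psi>0$ on $U\cap M$. The standard inequality $\int\Gamma(v)\ge\int v^2H\psi/\psi$ gives (10).

### 5.4. The case $k\ge2$

Let $Y=\{y:(0,y)\in\mathcal B,\ |y|\le y_0\}$ for a small $y_0>0$, and define

$$\sigma(y)=\operatorname{dist}(y,Y),\qquad R=\max\{|x|^{k+1},\sigma(y)\},\qquad\rho=R^{1/(k+1)}.$$

Below, $o(1)$ is uniform as $U$ shrinks to the origin. Compare $y$ with a nearest point of $Y$ and apply Taylor's formula in $x$. This gives

$$f(x,y)=(1+o(1))(k+1)x^k+O(\sigma(y)).\tag{12}$$

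In particular $|f|\le C\rho^k$.

Put $\Gamma_0(v)=v_x^2+f^2v_y^2$. The bound on $a$ gives $|\Gamma-\Gamma_0|\le\Gamma_0/50$. Where $R=\sigma$, we have $\Gamma_0(R)\le f^2$ almost everywhere. Where $R=|x|^{k+1}$, (12) gives $|R_x|=(1+o(1))|f|$. Thus

$$\Gamma_0(R)\le(1+o(1))f^2,$$

and $\Gamma(\rho)$ is bounded. All hypotheses of Lemma 4 other than (10) now hold.

Moreover, $\Gamma(\rho)/\rho^2=(k+1)^{-2}\Gamma(R)/R^2$ and $(k+1)^2\ge9$. Since $7\cdot\frac{51}{49}<9$, inequality (10) will follow from

$$\iint\frac{v^2}{R^2}\,|f|\,dx\,dy\le7\int\Gamma_0(v)+C\int v^2\qquad(v\in C_c^\infty(U\cap M)).\tag{13}$$

**First subcase: $f_y(0,0)\ne0$.** For small $y_0$ we have $Y=\{0\}$, so $\sigma=|y|$. The level set $\{R=t\}$ is the boundary of a rectangle. Measure length along it by $dl=|f|\,|dx|$ on the horizontal sides and $dl=|dy|$ on the vertical sides. By (12), its total length is $(8+o(1))t$.

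Here $Z$ is a smooth curve through the origin, so it meets every small level set. Hence $v$ vanishes somewhere on each of these closed curves. The Dirichlet Poincaré inequality on an interval gives

$$t^{-2}\int_{\{R=t\}}v^2\,dl\le\Big(\frac{64}{\pi^2}+o(1)\Big)\int_{\{R=t\}}(\partial_lv)^2\,dl.$$

On all four sides,

$$dt\,dl=(1+o(1))|f|\,dx\,dy,\qquad f^2(\partial_lv)^2\le\Gamma_0(v).$$

Integrating in $t$ proves (13), because $64/\pi^2<7$.

**Second subcase: $f_y(0,0)=0$.** By our choice of the origin, $f$ and $df$ vanish on all of $\{0\}\times Y$. Therefore

$$|f(x,y)|\le C\sigma(y)^2\qquad\text{for }|x|\le\sigma(y).\tag{14}$$

Fix $y$, and use the coordinate $\zeta(x)=\int_0^x|f(x',y)|\,dx'$. It is strictly increasing, because the zeros of $f(\cdot,y)$ are isolated. We have $\int v_\zeta^2\,d\zeta=\int v_x^2\,dx/|f|$. By (12),

$$Q:=\max\{|\zeta|,\sigma\}\le(1+o(1))R.$$

We use the one-dimensional Hardy inequality

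$$\int\frac{(v-v(\zeta_0))^2}{(\zeta-\zeta_0)^2}\,d\zeta\le4\int v_\zeta^2\,d\zeta.$$

If $\sigma=0$, then $v$ vanishes at $\zeta=0$, and so $\int v^2Q^{-2}d\zeta\le4\int v_\zeta^2\,d\zeta$.

If $\sigma>0$, take $|x_0|<\sigma$ and put $\zeta_0=\zeta(x_0)$, $v_0=v(x_0,y)$. By (14), $|\zeta_0|\le C\sigma^3$, so $|\zeta-\zeta_0|\le(1+o(1))Q$. Use $v^2\le\frac32(v-v_0)^2+3v_0^2$ and $\int_{\mathbb R}Q^{-2}d\zeta=4/\sigma$. We obtain

$$\int\frac{v^2}{Q^2}\,d\zeta\le(6+o(1))\int v_\zeta^2\,d\zeta+\frac{12\,v_0^2}{\sigma}.$$

Average over $x_0\in(-\sigma,\sigma)$. By (14), the last term becomes

$$\frac6{\sigma^2}\int_{-\sigma}^{\sigma}v^2\,dx\le C\int\frac{v^2}{|f|}\,dx.$$

Integration in $y$ proves (13). This completes the proof of Theorem C(a). ∎

## 6. The counterexample: proof of Theorem C(b)

It suffices to treat $n=7$, since we may take products with flat circles. Use coordinates $(t,x,y)\in\mathbb T\times\mathbb T^5\times\mathbb T$ and the frame

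$$\partial_t,\quad\partial_{x_1},\dots,\partial_{x_5},\quad f\partial_y,\qquad f=\tau(t)P(t,x).$$

Here $\tau$ is smooth, has only simple zeros, and equals $t$ near zero. The function $P$ is smooth, positive away from the origin, and near the origin equals

$$(t^2-|x|^2)^2+\varepsilon t^4,\qquad\varepsilon>0.$$

The singular set $Z=\{\tau(t)=0\}$ is a smooth hypersurface transverse to $\partial_t$. At each point of $Z$, either $\partial_tf$ or $\partial_t^5f$ is nonzero. So the frame is bracket generating.

Use polar coordinates $(t,x)=r\theta$ near the origin in $\{t>0\}\subset\mathbb R^6$. Then $f=r^5f_\varepsilon(\theta)$, and the Riemannian volume is $dr\,d\theta\,dy/f_\varepsilon(\theta)$. On functions independent of $y$,

$$H=-\partial_r^2+r^{-2}\mathcal A,\qquad\mathcal A=-f_\varepsilon\operatorname{div}_\theta(f_\varepsilon^{-1}\nabla_\theta).$$

Take the Friedrichs realization of $\mathcal A\ge0$ on $L^2(S^5_+,d\theta/f_\varepsilon)$, where $S^5_+$ is the open hemisphere.

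Fix a function in $C_c^\infty(S^5_+)$ equal to $1$ near $\{t=|x|\}$. As $\varepsilon\to0$, its energy stays bounded while its weighted $L^2$ norm tends to infinity. We can therefore fix $\varepsilon$ with $\inf\operatorname{spec}\mathcal A<\frac12$. Choose $\psi\ne0$ in the spectral subspace for $[0,\frac12]$, and define

$$\gamma_\pm=\tfrac12\pm\big(\mathcal A+\tfrac14\big)^{1/2},\qquad u_\pm=\eta(r)\,r^{\gamma_\pm}\psi.$$

Here $\eta$ is smooth, equals $1$ near $r=0$, and has small support. Extend $u_\pm$ by zero to the rest of $M$.

On this spectral subspace, $\gamma_\pm$ are bounded and $\gamma_\pm\ge(1-\sqrt3)/2>-\frac12$. Hence $u_\pm\in L^2(M)$. Since $\gamma_\pm(\gamma_\pm-1)=\mathcal A$, the distributions $Hu_\pm$ vanish for small $r$ and belong to $L^2(M)$. Thus $u_\pm\in D(H^*)$.

Give the $y$-circle length one. Integration by parts in $r$, with $\gamma_++\gamma_-=1$, yields

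$$\begin{aligned}
(H^*u_+,u_-)-(u_+,H^*u_-)&=\lim_{r\to0}\big(\langle\partial_ru_+,u_-\rangle-\langle u_+,\partial_ru_-\rangle\big)\\
&=2\big\langle(\mathcal A+\tfrac14)^{1/2}\psi,\psi\big\rangle>0.
\end{aligned}$$

So $H^*$ is not symmetric, and $H$ is not essentially self-adjoint. ∎
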